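\documentclass[prb,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Comment on the structural transitions of strontium clusters: Soft modes, collapsing basins, and the failure of the harmonic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In their Comment on the work of Wang {\it et al.},\cite{Wang} Doye and Calvo\cite{DC} showed by simulation that two transitions predicted by the harmonic approximation do not occur: to a $D_{5h}$ isomer of Sr$_{34}$ at 129\,K, and to a $T_d$ isomer of Sr$_{61}$ at 220\,K. They concluded that the harmonic partition functions of these isomers are far too large. They left the reason open, suggesting that small frequencies might signal low barriers and small basins of attraction.

Here we prove that such a failure occurs for a general class of potentials, at any cluster size, and we find its magnitude. When $d$ modes soften under a condition that symmetry can enforce, the harmonic partition function diverges while the true one tends to zero. Their ratio is $K(B/T)^{d/2}$, where $B$ is the barrier and $K$ is an explicit constant (we set $k_B=1$). The predicted transition then moves towards $T=0$, although generically the isomer is not appreciably populated at {\it any} temperature. We also decide the suggestion of Ref.~\onlinecite{DC} for a generic soft multiplet of each symmetry species of $D_{5h}$ and $T_d$.

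Earlier treatments of anharmonic basins use model wells\cite{Ball} or perturbation theory,\cite{CDW} and basin sizes have been measured numerically.\cite{Massen} Wales related frequencies to barriers near fold and cusp catastrophes,\cite{Wales} and the barrier exponents below are the familiar ones of that theory. Kallus and Holmes-Cerfon replaced the divergent harmonic weight of a singular sticky-sphere cluster by a finite quartic integral.\cite{Kallus} Their soft modes are confined, so no basin boundary enters. The closest mathematical work we know is that of Achour, Hryniewicz and Westdickenberg,\cite{AHW} who show that certain degenerate saddles attract a set of measure zero. We need a quantitative estimate that is uniform as a minimum turns into such a saddle. The difficulty is that the basin has tentacles extending far beyond its shrinking core.

Let the potential $V$ be real analytic in the atomic positions, away from collisions, and in a parameter $\epsilon$. After removal of rigid motions, a nonlinear structure has $n=3N-6$ coordinates. In these a quench (exact steepest descent) is the gradient flow for an analytic metric, and configurational volume has a smooth positive density. We write $|\cdot|$ for the volume of a set. For a minimum $\alpha$ with energy $E_\alpha$ and basin $\mathcal B_\alpha$, put\cite{SW}
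\[
Z_\alpha=\int_{\mathcal B_\alpha\cap\Omega}e^{-V/T}.
\]
Here $\Omega$ is a fixed bounded sampling region with the minima of interest in its interior. Let $Z^h_\alpha$ be the harmonic approximation to $Z_\alpha$. We omit the constant number of permutational isomers from both. The barrier $B$ is the infimum of $V-E_\alpha$ on the boundary of $\mathcal B_\alpha$.

We assume that $\alpha$ depends analytically on $\epsilon$ and is an isolated stationary point at $\epsilon=0$. In coordinates $(x,y)$ centred and orthonormal at $\alpha$, its Hessian has a stiff block, positive definite at $\epsilon=0$, and a soft block $\epsilon A+O(\epsilon^2)$. The matrix $A$ acts on $x\in\mathbb R^d$ and is positive definite. The soft frequencies thus scale as $\nu\propto\epsilon^{1/2}$ when $\epsilon\to0^+$.

At $\epsilon=0$, let $P(x)$ be the first nonzero Taylor term of $\min_yV-E_\alpha$, and let $m\ge3$ be its degree. Our main hypothesis is
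\begin{equation}
\nabla^2P\le0,\qquad P''(x)\ne0\ \text{ for all }x\ne0, \tag{S}
\end{equation}
where $P''$ is the Hessian matrix.

Symmetry can enforce (S). Suppose that $m=3$ and that no soft mode is totally symmetric. Then $\nabla^2P$ is an invariant linear function, so it vanishes. (This trace argument is known from equivariant bifurcation theory.\cite{IG}) The second part of (S) says that there is no direction along which $P$ is everywhere constant. Such directions form an invariant subspace, so this part is automatic for a single irreducible multiplet.

Define
\begin{gather*}
\rho=\epsilon^{1/(m-2)},\qquad W(X)=\tfrac12X\cdot AX+P(X),\\
p=\max_{X\cdot AX=1}[-P(X)],\qquad r_*=(mp)^{-1/(m-2)},\\
B_*=(\tfrac12-\tfrac1m)r_*^2 .
\end{gather*}
Under (S) the minimum principle gives $p>0$. Let $b$ be the basin of the origin for $\dot X=-\nabla W$, and set
\begin{gather*}
\Phi(t)=\frac{(\det A)^{1/2}}{(2\pi B_*t)^{d/2}}\int_b e^{-W/(B_*t)}\,dX,\\
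K=\frac{(\det A)^{1/2}\,|b|}{(2\pi B_*)^{d/2}} .
\end{gather*}

\medskip\noindent{\bf Theorem 1.} {\it Assume (S). Then $K$ is finite and
\begin{equation}
B=B_*\rho^m[1+o(1)]. \label{bar}
\end{equation}
There is a $\Delta>0$ such that, as $\epsilon$ and $T$ tend to zero in any manner,
\begin{equation}
Z_\alpha=Z_\alpha^h\,\Phi(T/B)[1+o(1)]+O(e^{-(E_\alpha+\Delta)/T}). \label{cross}
\end{equation}
In particular, for $B\ll T\le\Delta/[2d\ln(1/\epsilon)]$,}
\begin{equation}
Z_\alpha/Z_\alpha^h=K(B/T)^{d/2}[1+o(1)]. \label{law}
\end{equation}

For cubic coupling this gives $Z_\alpha\propto\nu^{2d}$, whereas $Z^h_\alpha\propto\nu^{-d}$. Softening therefore lowers the entropy of the isomer, and the harmonic approximation gets the sign of the effect wrong.

To reach all temperatures we add a genericity assumption, (G): at $\epsilon=0$ every quench from $\Omega$ converges, and every stationary point other than the copies of $\alpha$ is either a nondegenerate minimum or has a negative Hessian eigenvalue.

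\medskip\noindent{\bf Theorem 2.} {\it Assume (S) and (G). Let $\gamma$ be a nonlinear minimum that is nondegenerate and lower than $\alpha$ at $\epsilon=0$. Then $Z^h_\alpha>Z^h_\gamma$ for all temperatures above
\begin{equation}
T_h=\frac{2(E_\alpha-E_\gamma)}{d\ln(1/\epsilon)}[1+o(1)]. \label{Th}
\end{equation}
Nevertheless, as $\epsilon\to0$,}
\begin{equation}
|\mathcal B_\alpha\cap\Omega|\to0,\qquad \sup_{T>0}Z_\alpha/Z_\gamma\to0. \label{never}
\end{equation}

We prove these results by first removing the stiff modes and then bounding the tentacles. Two standard facts are used.

(i) Gradient paths that converge to stationary points with a negative Hessian eigenvalue fill a null set, even if those points are not isolated.\cite{Bah}

(ii) Near an equilibrium with only zero and negative eigenvalues, a smooth flow has a centre manifold and an invariant foliation by strong-stable leaves, both of any prescribed finite smoothness.\cite{STTC}

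Apply (ii) with $\epsilon$ as an extra variable. The centre manifold is $y=h(x,\epsilon)$, where $h$ and $\partial_xh$ vanish at $x=0$. Label each leaf by the $x$ coordinate $\xi$ of its base point, and put $w=y-h$. In a fixed small box $Q=\{|\xi|<\delta,\ |w|<\delta'\}$, the norm $|w|$ decreases exponentially and $\dot\xi=f(\xi)$ is independent of $w$. The field $f$ is minus the gradient of $V(\xi,0)$ in the induced metric, which is $I+O(|\xi|)$.

At $\epsilon=0$, the graph on which $\partial_yV=0$ has slope $O(|x|)$, and $\partial_xV=O(|x|^{m-1})$ on it. It is therefore invariant up to an error $O(|x|^m)$. By the approximation theorem for centre manifolds,\cite{Carr} $h$ differs from it by $O(|x|^m)$, which changes the energy by $O(|x|^{2m})$. Hence
\begin{align}
V(\xi,0)-E_\alpha={}&\tfrac12\epsilon\,\xi\cdot A\xi+P(\xi)\nonumber\\
&+O(\epsilon^2|\xi|^2+\epsilon|\xi|^3+|\xi|^{m+1}), \label{exp}
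\end{align}
and this expansion may be differentiated twice.

Let $b_\epsilon$ be the set of $\xi$ whose paths stay in $|\xi|<\delta$ and tend to zero. The quenches that reach $\alpha$ without leaving $Q$ start precisely in $b_\epsilon\times\{|w|<\delta'\}$.

\medskip\noindent{\bf Lemma.} {\it Assume (S) and take $\delta$ small. There are constants $L$ and $C$ such that, for all small $\epsilon\ge0$, all positive $r_0\ge L\rho$ and all $R\ge2r_0$,}
\begin{equation}
|b_\epsilon\cap\{|\xi|\ge R\}|\le Cr_0^d\,(r_0/R)^{1/2}. \label{tail}
\end{equation}

{\it Proof.} The idea is that fast paths must pass through a small hole with little compression, while slow paths must linger in an unstable region. Below, $c$ and $C$ are positive constants independent of $\epsilon$, $r_0$, $R$, large $L$ and small $\delta$.

Put $r_j=2^jr_0$ and $S_j=\{r_j\le|\xi|<2r_j\}$, for $r_j<\delta$. Near $S_j$ use the scaled position $X=\xi/r_j$ and the time unit $r_j^{2-m}$. By Eq.~(\ref{exp}), the scaled field on $\frac12\le|X|\le4$ differs from $-\nabla P$, in $C^1$ norm and in divergence, by at most
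\[
\eta_j=C[(\rho/r_j)^{m-2}+r_j].
\]
The sum $\eta=\sum_j\eta_j\le C(L^{-1}+\delta)$ can be made as small as we wish.

Take $R=r_i$ with $i\ge1$. Follow each path from $b_\epsilon\cap S_i$ until it first reaches $|\xi|=r_0$, and let $\tau_j$ be the total scaled time it spends in $S_j$. For $k=1,2,\dots$, let $F_k$ be the set of starting points with $k-1\le\max_j\tau_j<k$. Since $\nabla^2P\le0$, the Jacobian of the flow $\phi_t$ along such a path is at least $e^{-\sum\eta_j\tau_j}\ge e^{-\eta k}$.

Suppose that every path from a set $F\subset F_k$ spends an unscaled time at least $t_0$ in a set $M$. We claim that
\begin{equation}
|F|\le e^{\eta k}\,kR^{2-m}\,|M|/t_0. \label{trans}
\end{equation}
The pairs $(\xi,t)$ on these paths with $\phi_t\xi\in M$ have measure at least $t_0|F|$. The map $(\xi,t)\mapsto(\phi_t\xi,t)$ is injective, with Jacobian at least $e^{-\eta k}$. For a fixed image point in $M$, the admissible values of $t$ correspond to times spent in $S_i$ by a single path, so they have measure at most $kR^{2-m}$. This proves Eq.~(\ref{trans}).

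Every path crosses $S_0$, which takes a time at least $cr_0^{2-m}$. With $M=S_0$ and $m\ge3$ we obtain
\begin{equation}
|F_k|\le Cke^{\eta k}R^d(r_0/R)^{d+1}. \label{fast}
\end{equation}
For large $k$ we need a second bound, which rests on three observations.

First, a path from $F_k$ visits only shells with $r_j\le CkR$. It loses energy at most $CR^m$, so $\int|\dot\xi|^2dt\le CR^m$. If it crosses $S_l$, the Cauchy--Schwarz inequality gives $r_l^2\le Ckr_l^{2-m}R^m$, and thus $r_l\le Ck^{1/m}R$.

Second, the part of any path within a distance $r$ of $\alpha$ has total length at most $Cr$. This follows from the talweg argument of D'Acunto and Kurdyka,\cite{DK} which we recall. Let $g(v)$ be the least value of $|\nabla V|$ on the level $V=v$ in the closed ball. The length is at most $\int dv/g(v)$. By analyticity, a minimizing point $\chi(v)$ can be chosen as a globally subanalytic function of $(v,r,\epsilon)$. It is injective and piecewise $C^1$ in $v$, and $V(\chi(v))=v$ gives $1/g\le|\chi'|$. The curves of such a family have a uniformly bounded number of isolated intersections with any hyperplane. The Cauchy--Crofton formula then bounds their lengths by $Cr$.

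Third, each $X_0$ with $1\le|X_0|\le2$ is the centre of a ball such that, for small $\eta$, the points that stay in the ball for a scaled time $s$ have scaled volume at most $Ce^{-cs}$. Indeed, by (S) the largest eigenvalue $\mu$ of $-P''(X_0)$ is positive. Let $\Pi$ project onto its eigenspace. In a small ball, the difference $q$ of two paths obeys $\dot q=[-P''(X_0)+J(t)]q$ with $\|J\|$ small. The cone $|\Pi q|\ge|(1-\Pi)q|$ is then invariant, and inside it $|\Pi q|$ grows at rate at least $\mu/2$. Two surviving points on a line parallel to a leading eigenvector must therefore start within $Ce^{-\mu s/2}$ of each other. Fubini's theorem gives the claim.

Fix a finite cover of the annulus by these open balls. Choose $a>0$ so that every closed ball of radius $a$ centred in the annulus lies in one of them.

Now let $k\ge2$, and consider a path from $F_k$ with $\tau_j\ge k-1$. Start a segment when the path first meets the closure of $S_j$, and end it when the path has moved a scaled distance $a$ from that point. Repeat at the first opportunity. These segments cover all the time spent in $S_j$, and the length bound limits their number to $C$. One of them therefore lasts a scaled time at least $2s$, where $s=ck$.

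Throughout the first half of that segment, the path lies in the set $M_j$ of points that stay in one ball of the cover for a further time $s$. The third observation gives $|M_j|\le Cr_j^de^{-cs}$. Apply Eq.~(\ref{trans}) with $t_0=sr_j^{2-m}$ and sum over $r_j\le CkR$. The result is
\begin{equation}
|F_k|\le Ck^{d+m}e^{(\eta-c)k}R^d, \label{slow}
\end{equation}
which also holds trivially for $k=1$.

Take the geometric mean of Eqs.~(\ref{fast}) and (\ref{slow}), with weight $1/(2d+2)$ on the latter:
\[
|F_k|\le Ck^{d+m}e^{[\eta-c/(2d+2)]k}\,r_0^d(r_0/R)^{1/2}.
\]
Choose $L$ and $\delta$ so that $\eta<c/(4d+4)$. Summing over $k$, and then over the shells, proves Eq.~(\ref{tail}). $\square$

\medskip{\it Proof of Theorem 1.} Put $X=\xi/\rho$. By Eq.~(\ref{exp}), the scaled field $\rho^{1-m}f(\rho X)$ tends to $-\nabla W$ in $C^1$ on bounded sets. We first show that the indicator of $b_\epsilon/\rho$ tends almost everywhere to that of $b$.

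A path from $b$ reaches a small ball that is attracted to the origin for all small $\epsilon$. A path that reaches $W<0$ falls below $E_\alpha$ for all small $\epsilon$. On any other path $W$ stays bounded, and the identity
\[
X\cdot\nabla W=mW-(m/2-1)X\cdot AX
\]
shows that $|\nabla W|\ge1$ when $|X|$ is large. Such a path is therefore bounded. By \L{}ojasiewicz's theorem it converges to a stationary point $X\ne0$, where
\[
X\cdot W''X=-(m-2)X\cdot AX<0.
\]
By (i) these paths fill a null set, which proves the convergence. The Lemma with $r_0=L\rho$ shows that the sets $b_\epsilon/\rho$ have uniformly small tails. Hence $|b|<\infty$, and the indicators converge in $L^1$.

Next we integrate over $w$. In $Q$ the potential is uniformly convex in $w$, and for small $\delta$ its minimizer has $|w|<\delta'/2$. Put $U(\xi)=\min_wV-E_\alpha$. Since $\partial_wV(\xi,0)=O(|f|)$, this minimization lowers the energy by $O(|f|^2)$, so $U$ also has the expansion (\ref{exp}). Moreover $U\ge0$ on $b_\epsilon$, because the whole leaf belongs to the basin. By Laplace's method, uniformly in $\xi$, the contribution of $b_\epsilon\times\{|w|<\delta'\}$ to $Z_\alpha/Z_\alpha^h$ is
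\[
[1+o(1)]\frac{(\det A)^{1/2}}{(2\pi\theta)^{d/2}}\int_{b_\epsilon/\rho}\omega(\rho X,\epsilon)\,e^{-U(\rho X)/T}dX.
\]
Here $\theta=T/\rho^m$, and $\omega$ is bounded and continuous with $\omega(0,0)=1$.

We claim that this equals $\Phi(\theta/B_*)[1+o(1)]$. It suffices to treat sequences along which $\theta$ has a limit in $[0,\infty]$. If the limit is nonzero, the claim follows from the $L^1$ convergence, since the integrand is bounded. If $\theta\to0$, a small ball $|X|<\kappa$ contributes $1+O(\kappa)+o(1)$. The rest of $b_\epsilon/\rho$ has bounded volume, and on it $U\ge c\kappa^2\rho^m$, because its quenches must cross $|X|=\kappa$. It is therefore negligible. The same argument gives $\Phi(0^+)=1$, and the claim follows.

Every other quench that ends at $\alpha$ crosses a fixed shell around it. On that shell $|\nabla V|$ is bounded below, since $\alpha$ is isolated at $\epsilon=0$. Such a quench starts above $E_\alpha+\Delta$ for a fixed $\Delta>0$. This gives the last term of Eq.~(\ref{cross}).

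For the barrier, write $r^2=X\cdot AX$. Then $W\ge r^2/2-pr^m$ and $X\cdot\nabla W\ge r^2-mpr^m$. Fix $r_1<r_*$. For small $\epsilon$, the part of $Q$ with $r<r_1$ contains no stationary point but $\alpha$, and on its boundary
\[
V-E_\alpha\ge\rho^m[r_1^2/2-pr_1^m-o(1)].
\]
Below this energy, all points inside the region quench to $\alpha$ and no point outside does. Letting $r_1\to r_*$ gives the lower bound in Eq.~(\ref{bar}). Conversely, the ray in $w=0$ that attains $p$ reaches energies below $E_\alpha$, and so leaves the basin, after rising by $\rho^m[B_*+o(1)]$. This proves Eq.~(\ref{bar}), using only $p>0$, and hence Eq.~(\ref{cross}).

Finally, $t^{d/2}\Phi(t)\to K$ as $t\to\infty$. For $T\gg B$ the main term of Eq.~(\ref{cross}) is thus of order $\rho^dT^{(n-d)/2}e^{-E_\alpha/T}$. In the stated range $e^{-\Delta/2T}\le\epsilon^d\le\rho^d$, so the remainder is negligible and Eq.~(\ref{law}) follows. $\square$

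\medskip{\it Proof of Theorem 2.} Up to a factor that is independent of $T$ and has a positive limit, $Z^h_\alpha/Z^h_\gamma$ equals $\epsilon^{-d/2}e^{-(E_\alpha-E_\gamma)/T}$. This gives Eq.~(\ref{Th}).

At $\epsilon=0$ the Lemma gives $|b_0|\le Cr_0^d$ for every $r_0>0$, so $|b_0|=0$. The points that quench to $\alpha$ lie in countably many backward images of $b_0\times\{|w|<\delta'\}$, and so form a null set. By (G) and (i), almost every point of $\Omega$ quenches to a nondegenerate minimum. By continuity it quenches to the continuation of that minimum for all small $\epsilon$. Dominated convergence now gives $|\mathcal B_\alpha\cap\Omega|\to0$.

A fixed neighbourhood of $\gamma$, of volume $v_0$, lies in $\mathcal B_\gamma$ and has $V<E_\alpha$ for all small $\epsilon$. Since $V\ge E_\alpha$ on $\mathcal B_\alpha$, we have $Z_\alpha/Z_\gamma\le|\mathcal B_\alpha\cap\Omega|/v_0$ at every temperature. $\square$

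\begin{table}
\caption{\label{tab}Behaviour of a single generic soft multiplet of $D_{5h}$ or $T_d$, assuming (G). ``Collapse'' means that Eq.~(\ref{never}) holds.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Species & $m$ & Barrier & Collapse\\ \hline
$A_1'$, $A_1$ & 3 & $\propto\nu^6$ & no\\
$E$, $T_2$ of $T_d$ & 3 & $\propto\nu^6$ & yes\\
All others, $p>0$ & 4 & $\propto\nu^4$ & yes\\
All others, $p<0$ & 4 & bounded below & no
\end{tabular}
\end{ruledtabular}
\end{table}

\medskip We can now test the suggestion of Doye and Calvo for the point groups of their two isomers. Let the soft modes form one irreducible multiplet. Call it generic if the lowest term allowed by symmetry is present and $p\ne0$. The outcome is Table~\ref{tab}. The vanishing barriers follow from Eq.~(\ref{bar}), and the other entries are obtained as follows.

For a totally symmetric mode we may take $P=-g\xi^3$ with $g>0$. Then $f>0$ on $-\delta<\xi<0$, so half of $Q$ stays in the basin even though $B\to0$. If instead $P$ is positive definite ($p<0$), then $\xi\cdot f<0$ for $0<|\xi|<\delta$. All of $Q$ stays in the basin, and $B\ge\Delta$. Thus small frequencies alone imply neither a low barrier nor a small basin.

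The species $E$ and $T_2$ of $T_d$ have the cubic invariants ${\rm Re}(x_1+ix_2)^3$ and $x_1x_2x_3$. They satisfy (S) for either sign of the coupling. Every remaining species except $T_1$ has no cubic invariant and only the quartic invariant $|x|^4$, so (S) holds when $p>0$.

For $T_1$, $P=u|x|^4+v\sum x_i^4$, and (S) may fail when $v\ne0$. However, the proof of Theorem 2 needs only $|b_0|=0$, which here follows by the blow-up method of Ref.~\onlinecite{AHW}. With $\xi=re$, $|e|=1$ and $ds=r^2dt$, the flow at $\epsilon=0$ is
\[
r'=-4rP(e)+O(r^2),\qquad e'=-\nabla_{S^2}P+O(r).
\]
On the sphere, $P$ has 26 stationary points, all nondegenerate. Its local minima are equivalent by symmetry, so they are all negative when $p>0$. If $r\to0$, the limit set of $e$ is connected and chain recurrent for the gradient flow on the sphere, and is therefore a single stationary point $e_0$. We must have $P(e_0)\ge0$, so $e_0$ is not a minimum and has an unstable direction. By the centre-stable manifold theorem these paths fill a null set. This completes the table.

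\medskip The constant $K$ can be found exactly. For one multiplet $A$ is a multiple of the identity, and $K$ is unchanged by rescaling length and energy, so we take $A=I$. For $P\propto-|X|^4$, the basin is the ball $|X|^2<4B_*$, and
\[
K=2^{d/2}/\Gamma(1+d/2).
\]

For cubic $P$, the substitution $X=e^{-t}Y(s)$, $s=1-e^{-t}$, gives the volume-preserving flow $Y'=-\nabla P(Y)$. Up to a null set, $b$ consists of the points that do not blow up by $s=1$. An orbit of total lifetime $\ell$ therefore lies in $b$ for a time $(\ell-1)_+$.

For species $E$, take $P=-{\rm Re}\,Y^3/3$ with $Y$ complex, so that $B_*=1/6$. Write $Y^3/3=u+i\psi$. Then $\psi$ is conserved, the area element is $d\psi\,ds$, and $u'=[9(u^2+\psi^2)]^{2/3}$. Integrating over $u$ gives $\ell=\ell_0|\psi|^{-1/3}$, with $\ell_0=9^{-2/3}\sqrt\pi\,\Gamma(1/6)/\Gamma(2/3)$. Each of the six sectors contributes $\int_0^\infty(\ell-1)_+d\psi=\ell_0^3/2$ to $|b|$. Hence
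\begin{equation}
K_E=\frac{\sqrt\pi}{9}\left[\frac{\Gamma(1/6)}{\Gamma(2/3)}\right]^3\approx13.7 .
\end{equation}

For $T_2$, take $P=-Y_1Y_2Y_3$, so that $B_*=1/2$. There are 24 equivalent regions like $Y_1>Y_2>|Y_3|$. In this one, $a_1=Y_1^2-Y_3^2$ and $a_2=Y_2^2-Y_3^2$ are conserved, and the volume element is $da_1da_2ds/4$. Integrating $Y_3'=Y_1Y_2$ gives $\ell=2{\bf K}(z)/\sqrt{a_1}$, where ${\bf K}$ is the complete elliptic integral with parameter $z=1-a_2/a_1$. Since $\int_0^\infty a_1(\ell-1)_+da_1=(2{\bf K})^4/6$, we find
\begin{equation}
K_{T_2}=\frac{16}{\pi^{3/2}}\int_0^1{\bf K}(z)^4\,dz .
\end{equation}
Neither constant depends on the potential or on the size of the cluster.

\medskip The hypotheses of Theorem 1 can be checked by hand for a standard many-body potential. Take four atoms with pair energy $4(r^{-12}-r^{-6})$ and, for each triangle, the Axilrod--Teller energy\cite{AT}
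\[
\lambda\,(1+3\cos\vartheta_1\cos\vartheta_2\cos\vartheta_3)/(r_1r_2r_3)^3 .
\]
For a regular tetrahedron of edge $r$, put $\sigma=r^{-6}$ and $\zeta=\lambda r^{-9}$. Its energy is $24(\sigma^2-\sigma)+11\zeta/2$, which is stationary when $\zeta=\frac{32}{11}\sigma(1-2\sigma)$. This makes $\lambda$ a decreasing analytic function of $\sigma$.

The six edges span $A_1+E+T_2$. For the $E$ distortion, multiply the three pairs of opposite edges by $e^{u_i}$, with $\sum u_i=0$, and write $s_l=\sum u_i^l$ and $e_\pm=\sum e^{\pm2u_i}$. By the cosine rule, the product of cosines on each face is
\[
\tfrac18(4e_+e_--e_+^3-8)=\tfrac18-\tfrac34s_2-\tfrac92s_3+O(u^4).
\]
It follows that
\begin{align*}
V-E_\alpha={}&\tfrac{144}{11}\sigma(48\sigma-13)\,s_2\\
&+(288\sigma-2304\sigma^2-54\zeta)\,s_3+O(u^4).
\end{align*}
The $E$ pair thus softens linearly in $\epsilon=\sigma-13/48$. At $\epsilon=0$ we have $\lambda=16/\sqrt{39}$ and $\zeta=4\sigma/3$, and the cubic coefficient is $-408\sigma\ne0$.

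The other modes are stiff there. The second derivative with respect to $\ln r$ is $666\sigma$. Multiplying two opposite edges by $e^{\pm t}$, a $T_2$ distortion, costs $[144\sigma(4\sigma-1)+75\zeta/4]t^2=37\sigma t^2$ to second order. The stationary point is isolated because $\nabla P\ne0$ away from the origin. So for this cluster Eq.~(\ref{law}) holds with no further assumption, and reads $Z_\alpha/Z^h_\alpha\sim K_EB/T$. We have not checked (G) for it.

\medskip Our results are asymptotic in the soft frequencies. We have made no calculation with the potential of Wang {\it et al.}, and so have not shown that its Sr$_{34}$ and Sr$_{61}$ isomers lie in this regime. That can be tested from their barriers and the species of their lowest modes. For example, Ref.~\onlinecite{DC} found the $T_d$ isomer once at 300\,K, against 59 times for the global minimum, where the harmonic ratio exceeds one. If these counts are taken at face value and the global minimum is nearly harmonic, Eq.~(\ref{law}) indicates that a lone $E$ pair would need $B\lesssim0.03$\,meV. A larger barrier would point to more soft modes, which both theorems allow, or to another source of anharmonicity. The theorems concern individual basins, and leave the assignment of the experimental magic numbers open.

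\end{document}
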